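\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,amsmath}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Wi}{\widetilde}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}

\begin{document}

\title[On totally non-spin manifolds]{On the macroscopic dimension of
totally non-spin manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bolotov and Dranishnikov proved that if the universal covering of a closed
$n$-manifold, $n\ge5$, is non-spin and has macroscopic dimension at most $n-1$,
then its macroscopic dimension is at most $n-2$. We give a short proof that
uses no bordism, surgery or obstruction theory. A map to an $(n-1)$-complex can
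be pushed into the $(n-2)$-skeleton away from a family of circles. We place
these circles on 2-spheres with nontrivial normal bundle and observe that the
map is null-homotopic on the boundaries of their tubular neighborhoods.

The same argument deforms the classifying map of an inessential totally non-spin
$n$-manifold, $n\ge5$, to the $(n-2)$-skeleton, with no finiteness assumption
on the fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

Macroscopic dimension measures how many dimensions of a space remain visible
when sets of bounded size are ignored. It was defined by Gromov~\cite{G} in
connection with positive scalar curvature.

\begin{defn}
For a metric space $X$ we write $\dim_{mc}X\le k$ if some proper continuous map
from $X$ to a simplicial complex of dimension at most $k$ has fibers of
uniformly bounded diameter. The least such $k$ is the {\em macroscopic
dimension} of $X$.
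\end{defn}

Throughout, $M$ is a closed connected smooth manifold, and its universal
covering $\Wi M$ carries the lift of a Riemannian metric on $M$.

\medskip

{\bf Gromov's Conjecture.} {\it If $M^n$ admits positive scalar curvature, then
$\dim_{mc}\Wi M\le n-2$.}

\medskip

One approach is to prove the bound $n-1$ first and then to gain one more
dimension by topological means. The second step can fail: Bolotov~\cite{Bo}
found a spin 4-manifold with $\dim_{mc}\Wi M=3$. Bolotov and Dranishnikov
showed that in high dimensions it always succeeds when $M$ is {\em totally
non-spin}, that is, when $\Wi M$ has no spin structure. The purpose of this
paper is to give a simpler proof of their theorem.

\begin{thm}[\cite{BD}, Theorem 1.2]\label{main}
If $M$ is totally non-spin of dimension $n\ge5$ and $\dim_{mc}\Wi M\le n-1$,
then $\dim_{mc}\Wi M\le n-2$.
\end{thm}

The statement in~\cite{BD} also assumes that $M$ is orientable, which plays no
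role below. A proof of Gromov's conjecture itself has recently been announced
in~\cite{O}. Theorem~\ref{main} has no curvature hypothesis, and we make no use
of that work.

The proof in~\cite{BD} starts from the coarsely equivariant obstruction theory
of~\cite{Dr1}, which maps the $(n-1)$-skeleton of $\Wi M$ to the
$(n-2)$-skeleton of $E\pi$, where $\pi=\pi_1(M)$. It then builds relative
bordisms over the top cells, improves them by surgery, removes their handles of
low index by a theorem of Wall, and extends a quasi-isometric embedding over
the remaining handles. The later work on 4-manifolds~\cite{DD},~\cite{Dr2}
replaces Wall's theorem by duality and obstruction theory, and keeps the
bordisms and the surgery.

Our argument stays inside $\Wi M$ and does not involve $E\pi$. Take a map to an
$(n-1)$-complex. The preimage of a generic point of a top simplex is a union of
circles, and off all these circles the map can be pushed into the
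$(n-2)$-skeleton. Each circle lies on a 2-sphere of bounded size with nontrivial
normal bundle, and these spheres can be taken disjoint. The boundary of a
tubular neighborhood of such a sphere has no essential maps to a wedge of
$(n-2)$-spheres. So the map extends over the neighborhoods.

The idea of working in neighborhoods of 2-spheres with nontrivial normal bundle
comes from~\cite{BD}. The vanishing statement (Proposition~\ref{null}) is, for
a single sphere as the target, a special case of Steenrod's classification of
maps from an $(m+1)$-complex to $S^m$~\cite{St}. Studying such maps through
their circle fibers goes back to Pontryagin, and the effect of $w_2$ on framed
circles is explained geometrically in~\cite{KMT} and~\cite{JR}. What we add is
the observation that placing the circle fibers on such spheres reduces all of
Theorem~\ref{main} to this one classical computation, which we include.

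In \S2 we prove three elementary propositions, and in \S3 we deduce
Theorem~\ref{main} and recall its application to duality groups. In \S4 we
recover the two statements of~\cite{BD} about deformations of classifying maps.
That section is not needed for Theorem~\ref{main}.

\section{On covers and odd spheres}

\subsection{Preliminaries}
For a set $V$ let $\Delta$ be the simplicial complex whose simplices are all
the nonempty finite subsets of $V$. We describe a map $\varphi:X\to\Delta$ by
its barycentric coordinates $\varphi_v$, $v\in V$. The following restatement of
the definition is standard.

\begin{prop}\label{cover}
Suppose that $\dim_{mc}\Wi M\le k$. Then there are a number $b$, a set $V$ and
a map $\varphi:\Wi M\to\Delta^{(k)}$ with smooth coordinates such that the sets
$U_v=\{\varphi_v>0\}$ are nonempty, form a locally finite family, and have
diameter at most $b$.
\end{prop}

\begin{proof}
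Let $f:\Wi M\to K$ be a proper map to a complex of dimension $\le k$ with
fibers of diameter $\le c$. Since $f$ is proper, it is closed. Hence each
$y\in K$ has an open neighborhood whose preimage lies in the 1-neighborhood of
$f^{-1}(y)$ and so has diameter at most $b=c+2$. Refine this cover of $K$ by an
open cover of multiplicity $\le k+1$ and pull it back to $\Wi M$. Take a
subordinate locally finite smooth partition of unity and discard the zero
functions.
\end{proof}

\subsection{Odd spheres}
Call a map $s:S^2\to X$ to a manifold {\em odd} if $s^*w_2(X)\ne0$. By the
Hurewicz and universal coefficient theorems,
$H^2(\Wi M;\Z_2)=\operatorname{Hom}(\pi_2(\Wi M),\Z_2)$. Therefore, if $M$ is
totally non-spin, there are odd maps to $\Wi M$, and hence to $M$.

An {\em odd sphere} is the image of an odd smooth embedding. Since $TS^2$ is
stably trivial, the normal bundle of an odd sphere has $w_2\ne0$. If
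$n=\dim X\ge5$, then $\pi_1(SO(n-2))=\Z_2$, so this bundle is
$H\oplus\R^{n-4}$, where $H$ is the Hopf bundle regarded as a real plane
bundle. We write $\eta$ for the Hopf map $S^3\to S^2$ and for its suspensions.

\begin{prop}\label{null}
Let $W$ be a closed tubular neighborhood of an odd sphere in an $n$-manifold,
$n\ge5$, and let $Y$ be an $(n-3)$-connected CW complex of dimension at most
$n-2$. Then every map $\partial W\to Y$ is null-homotopic. In particular, it
extends over $W$.
\end{prop}

\begin{proof}
The manifold $\partial W$ is the fiberwise one-point compactification of
$H\oplus\R^{n-5}$. Collapsing the section at infinity, a 2-sphere, gives the
Thom space $T$ of this bundle. The Thom space of $H$ is $\C P^2$, so $T$ is its
$(n-5)$-fold suspension, $T=S^{n-3}\cup_\eta e^{n-1}$. Consider the collapsing
maps
$$
\partial W\longrightarrow T\stackrel{q}{\longrightarrow}T/S^{n-3}=S^{n-1}.
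$$
Since $\pi_2(Y)=\pi_{n-3}(Y)=0$, any map $\partial W\to Y$ factors up to
homotopy through $T$, and then through $q$. So it suffices to show that
$\beta\circ q$ is null-homotopic for every $\beta\in\pi_{n-1}(Y)$.

The complex $Y$ is homotopy equivalent to a wedge of $(n-2)$-spheres, and by
compactness we may assume that the wedge is finite. The product of these
spheres is obtained from their wedge by attaching cells of dimension at least
$2n-4>n$. Hence $\pi_{n-1}(Y)$ is the direct sum of the groups
$\pi_{n-1}(S^{n-2})=\Z_2$, each generated by $\eta$. Thus, for the inclusions
$\iota_j$ of some of the spheres,
$$
\beta=\sum_j(\iota_j\circ\eta)=\Big(\sum_j\iota_j\Big)\circ\eta ,
$$
where the second equality holds because $\eta:S^{n-1}\to S^{n-2}$ is a
suspension. Finally, $\eta\circ q$ is null-homotopic, since $q$ and $\eta$ are
consecutive maps of the cofiber sequence
$$
S^{n-2}\stackrel{\eta}{\longrightarrow}S^{n-3}\longrightarrow T
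\stackrel{q}{\longrightarrow}S^{n-1}\stackrel{\eta}{\longrightarrow}S^{n-2}.
\qedhere
$$
\end{proof}

\subsection{Placing circles on odd spheres}

\begin{prop}\label{spheres}
Let $C_1,C_2,\dots$ be finitely or countably many disjoint smooth circles in an
$n$-manifold $X$, $n\ge5$. Let $O_i\supset C_i$ be connected open sets that
form a locally finite family. Suppose that $C_i$ is null-homotopic in $O_i$ and
that there is an odd map $S^2\to O_i$, for every $i$. Then there are odd
spheres $S_i\supset C_i$ with pairwise disjoint closed tubular neighborhoods
$W_i\subset O_i$.
\end{prop}

\begin{proof}
Span $C_i$ by two copies of a singular disk in $O_i$, and add to one copy an
odd map $S^2\to O_i$ along a path in $O_i$. This gives an odd map $S^2\to O_i$
that takes the equator diffeomorphically onto $C_i$.

Since $2+2<n$, general position allows us to perturb these maps in turn,
keeping them fixed on the equators, to smooth embeddings whose images
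$S_i\subset O_i$ satisfy
$$
S_i\cap\Big(\bigcup_{j<i}S_j\cup\bigcup_{j>i}C_j\Big)=\emptyset .
$$
Indeed, at the $i$-th step the set in parentheses is a locally finite union of
compact submanifolds of dimension $\le2$, and by induction it misses $C_i$. The
spheres $S_i$ are disjoint and form a locally finite family, so sufficiently
thin tubular neighborhoods of them are disjoint and lie in the sets $O_i$.
\end{proof}

\section{The macroscopic dimension of totally non-spin manifolds}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi:\Wi M\to\Delta^{(n-1)}$, $U_v$ and $b$ be given by
Proposition~\ref{cover}.

\smallskip
{\em The circles.} The preimage of the interior of an $(n-1)$-simplex $\sigma$
is the open set $\bigcap_{v\in\sigma}U_v$, and on this set $\varphi$ is a
smooth map to $\Int\sigma$. Choose a regular value $y_\sigma\in\Int\sigma$. The
fiber $\varphi^{-1}(y_\sigma)$ is closed and has diameter $\le b$, so it is a
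finite, possibly empty, union of circles. Let $C_1,C_2,\dots$ be all the
circles obtained in this way. They are disjoint, and a bounded set meets only
finitely many of them, because it meets only finitely many $U_v$. Composing
$\varphi$ with the radial projections
$\sigma\setminus\{y_\sigma\}\to\partial\sigma$ we get a map
$$
\psi:\Wi M\setminus\bigcup_iC_i\to\Delta^{(n-2)}
$$
such that $\psi_v(x)>0$ only if $x\in U_v$.

\smallskip
{\em The spheres.} The deck group acts cocompactly by isometries. Hence there
is a compact connected polyhedron $P\subset\Wi M$ containing a translate of
every set of diameter $\le b$. Since $\pi_1(P)$ is finitely generated and
$\Wi M$ is simply connected, all loops in $P$ contract in some open metric ball
$O\supset P$. Enlarge $O$ so that it also contains the image of an odd map, and
put $R=\diam O$.

For each $i$ choose a translate $O_i$ of $O$ such that $C_i$ lies in the
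corresponding translate of $P$. The family $\{O_i\}$ is locally finite, since a
bounded set meets only finitely many $C_i$. Proposition~\ref{spheres} gives a
locally finite family of disjoint closed tubular neighborhoods $W_i$ of odd
spheres with
$$
C_i\subset\Int W_i,\qquad \diam W_i\le R .
$$

\smallskip
{\em The extension.} Let $\Delta_i$ be the simplex spanned by the finitely many
vertices $v$ with $U_v\cap W_i\ne\emptyset$. Then $\psi$ maps $\partial W_i$ to
the $(n-3)$-connected complex $\Delta_i^{(n-2)}$. By Proposition~\ref{null},
$\psi|_{\partial W_i}$ extends to a map $W_i\to\Delta_i^{(n-2)}$. These
extensions, together with $\psi$ on the complement of $\bigcup_i\Int W_i$,
define a continuous map
$$
g:\Wi M\to\Delta^{(n-2)} .
$$
If $g_v(x)>0$, then either $x\in U_v$, or $x$ lies in some $W_i$ that meets
$U_v$. So the preimage under $g$ of the open star of any vertex has diameter at
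most $b+2R$. In particular, the fibers of $g$ are uniformly bounded. A compact
subset of $\Delta^{(n-2)}$ is covered by finitely many open stars, so its
preimage is closed and bounded, and $g$ is proper. Therefore
$\dim_{mc}\Wi M\le n-2$.
\end{proof}

REMARK. The group action served only to find $R$. The proof applies to any
complete Riemannian $n$-manifold, $n\ge5$, in which every loop of diameter
$\le b$ contracts in a connected open set of diameter $\le R$ containing an odd
sphere. It turns an open cover of multiplicity $\le n$ and mesh $\le b$ into
one of multiplicity $\le n-1$ and mesh $\le b+2R$.

\medskip

The application given in~\cite{BD} follows in the same way as there. It rests
on two results of Dranishnikov~\cite{Dr1}, which supply the hypothesis of
Theorem~\ref{main} and which we quote. Let $\Gamma$ be a group with a finite
complex $B\Gamma$.
\begin{enumerate}
\item If $N$ is a closed oriented $n$-manifold with $\pi_1(N)=\Gamma$ and the
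lift of a classifying map takes $[\Wi N]$ to zero in $H_n^{lf}(E\Gamma;\Z)$,
then $\dim_{mc}\Wi N\le n-1$.
\item If $\Gamma$ is a duality group, then $H_n^{lf}(E\Gamma;\Z)=0$ for
$n\ne cd(\Gamma)$.
\end{enumerate}

\begin{cor}[\cite{BD}, Theorem 3.5(2)]
Let $M$ be totally non-spin of dimension $n\ge5$. If $\pi_1(M)$ is a virtual FL
duality group and $vcd(\pi_1(M))\ne n$, then $\dim_{mc}\Wi M\le n-2$.
\end{cor}

\begin{proof}
Some finite covering $N$ of $M$ is orientable and has as its fundamental group
a duality group $\Gamma$ with finite $B\Gamma$ and $cd(\Gamma)\ne n$. Since
$\Wi N=\Wi M$, statements (1) and (2) give $\dim_{mc}\Wi M\le n-1$, and
Theorem~\ref{main} applies.
\end{proof}

\section{Deformations of classifying maps}

Let $\pi=\pi_1(M)$ and let $B\pi$ be any CW complex of type $K(\pi,1)$, with
universal covering $E\pi$. Let $u:M\to B\pi$ be a classifying map and let
$\Wi u:\Wi M\to E\pi$ be a lift of it.

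\subsection{Bounded deformation into $E\pi^{(n-2)}$}
Fix a $\pi$-invariant metric on $E\pi$ in which compact sets are bounded. A
homotopy is {\em bounded} if its tracks have uniformly bounded diameter.
Theorem 3.4 of~\cite{BD} states the conclusion of Theorem~\ref{main} in the
following form. The passage between the two forms is the usual uniform
contractibility argument (compare~\cite{Dr1} and \cite[\S2.4]{BD}), which we
write out for completeness.

\begin{cor}
Under the hypotheses of Theorem~\ref{main} there is a bounded homotopy from
$\Wi u$ to a map into $E\pi^{(n-2)}$.
\end{cor}

\begin{proof}
Call a family of subsets of $E\pi$ {\em tame} if one finite subcomplex contains
a translate of each member. A tame family is uniformly bounded, and $\Wi u$
takes uniformly bounded families to tame ones. We use two facts.

(a) Adding to each member of a tame family all the members of a second tame
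family that meet it produces a tame family. Indeed, a finite subcomplex meets
only finitely many translates of another one.

(b) Maps $S^j\to E\pi$ whose images form a tame family extend to maps
$D^{j+1}\to E\pi$ with the same property, because every finite subcomplex
contracts in a larger one. By cellular approximation, maps into $E\pi^{(j)}$
have such extensions into $E\pi^{(j+1)}$.

Triangulate $M$. Since a homotopy of $u$ lifts to a bounded homotopy, we may
assume that $u$ is cellular. By Theorem~\ref{main}, Proposition~\ref{cover}
applies with $k=n-2$. It gives a map $\varphi:\Wi M\to K$, where
$K\subset\Delta^{(n-2)}$ is the nerve of the cover $\{U_v\}$. Put
$h(v)=\Wi u(x_v)$, where $x_v$ is a vertex of a simplex of $\Wi M$ that meets
$U_v$. The sets $h(\sigma^{(0)})$, for the simplices $\sigma$ of $K$, form a
tame family. By (a) and (b), $h$ extends skeleton by skeleton to a map
$h:K\to E\pi^{(n-2)}$ for which the family $\{h(\sigma)\}$ is tame.

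For the simplices $\tau$ of $\Wi M$, the sets
$$
A_\tau=\Wi u(\tau)\cup\{h(v)\mid U_v\cap\tau\ne\emptyset\}
$$
form a tame family, and $h\varphi(\tau)$ is covered by sets $h(\sigma)$ that
meet $A_\tau$. So the family $\{\Wi u(\tau)\cup h\varphi(\tau)\}$ is tame by
(a). Applying (a) and (b) to the prisms $\tau\times[0,1]$ in order of
increasing dimension, we obtain a homotopy from $\Wi u$ to $h\varphi$ under
which the images of the prisms form a tame family.
\end{proof}

\subsection{Inessential manifolds}
An $n$-manifold $M$ is {\em inessential} if $u$ is homotopic to a map into
$B\pi^{(n-1)}$. For orientable $M$ the next theorem is Theorem 4.9
of~\cite{BD}. The proof there uses finite generation of $\pi_2$ of a bordism as
a $\pi$-module, and the result is restated in \cite[Theorem 6.1]{Dr2} for
groups of type $FP_3$. Our argument needs no such condition.

\begin{thm}
If $M$ is inessential and totally non-spin of dimension $n\ge5$, then $u$ is
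homotopic to a map into $B\pi^{(n-2)}$.
\end{thm}

\begin{proof}
We may assume that $u(M)$ lies in a finite subcomplex of $B\pi^{(n-1)}$ and
that $u$ is transverse to one interior point of each $(n-1)$-cell of this
subcomplex. The preimages of these points consist of finitely many disjoint
circles $C_i$. On their complement, radial projection deforms $u$ to a map
$\psi$ into $B\pi^{(n-2)}$.

Each $C_i$ is null-homotopic in $M$, since $u$ is constant on $C_i$ and
injective on $\pi_1(M)$. Let $W_i$ be given by Proposition~\ref{spheres} with
$O_i=M$. The manifold $\partial W_i$ is an $S^{n-3}$-bundle over $S^2$, so it
is simply connected. Hence $\psi|_{\partial W_i}$ lifts to the
$(n-3)$-connected complex $E\pi^{(n-2)}$, and by Proposition~\ref{null} it
extends over $W_i$. We obtain a map $g:M\to B\pi^{(n-2)}$ that is homotopic to
$u$ in $B\pi$ on $M_0=M\setminus\bigcup_i\Int W_i$.

The odd spheres have codimension at least 3, so $M_0$ is connected and
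$\pi_1(M_0)\to\pi_1(M)$ is onto. Thus $g$ and $u$ induce the same homomorphism
$\pi_1(M)\to\pi$ up to conjugation. Since $B\pi$ is aspherical, they are
homotopic.
\end{proof}

\end{document}
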